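\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HK}{HK}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{On the Hilbert--Kunz function of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a maximal rank theorem for large Frobenius powers on a very general Brill--Noether curve of degree $d\ge 2r$ in $\PP^r$, $r\ge3$, in every characteristic not dividing $r$. It determines the Hilbert--Kunz function of such a curve exactly, where previously only the leading coefficient was known. In particular we obtain a closed formula for the canonical ring of a very general curve.
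\end{abstract}

\maketitle

\section{Introduction}

A basic problem in positive characteristic is to compute the colengths of the Frobenius powers of an ideal. Even for cones over smooth curves, the answer is known in few cases. Let $k$ be an algebraically closed field of characteristic $p>0$, and let $q>1$ always denote a power of $p$. Let $C$ be a smooth curve of genus $g$, let $(L,V)$ be a base point free $g^r_d$ on $C$, and let $x_0,\dots,x_r$ be a basis of $V$. The \emph{Hilbert--Kunz function} of $(C,L,V)$ is
$$\HK(q)=\dim R/(x_0^q,\dots,x_r^q),\qquad R=\bigoplus_{m\ge0}H^0(C,L^m).$$
For a projectively normal curve, this is the usual Hilbert--Kunz function of the homogeneous coordinate ring. It is governed by the ranks of the maps
\begin{equation}\label{mu}
\mu_{q,j}:H^0(C,L^j)^{\oplus(r+1)}\longrightarrow H^0(C,L^{j+q}),\qquad (u_0,\dots,u_r)\longmapsto\sum_a u_ax_a^q .
\end{equation}
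The ordinary Hilbert function of a general complex curve is given by the maximal rank conjecture, stated in \cite{EH1} and proved by Larson \cite{L}. We study the corresponding question for Frobenius powers.

\begin{problem}\label{prob}
Find the Hilbert--Kunz function of a very general $g^r_d$ on a very general curve of genus $g$. Are the maps $\mu_{q,j}$ injective or surjective?
\end{problem}

Monsky \cite{M} showed that $\HK(q)=e_{HK}\,q^2+O(q)$ for a real number $e_{HK}$, the Hilbert--Kunz multiplicity. Brenner \cite{Br1} and Trivedi \cite{T} expressed $e_{HK}$ through the Harder--Narasimhan filtrations of the Frobenius pullbacks of the kernel bundle $M=\Ker(V\otimes\cO_C\to L)$. Brenner \cite{Br2} then proved that $\HK(q)-e_{HK}\,q^2$ is bounded, and that it is eventually periodic for curves defined over a finite field. This bounded term depends on the cohomology of bundles whose slope lies between $0$ and $2g-2$, and semistability does not determine that cohomology. The exact function has been found for special classes, among them plane cubics \cite{BC}, elliptic normal curves \cite{FT} and diagonal hypersurfaces \cite{HM}.

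The closest earlier result for curves with general moduli is due to Farkas and Larson \cite{FaL}. They showed that $M$ is strongly semistable for a very general Brill--Noether curve with $g\ge1$ and $d\ge2r$, so that $e_{HK}=d(r+1)/2r$. We determine the function itself.

Let $\mathcal G^r_d$ be the stack of triples $(C,L,V)$ and let $\rho=g-(r+1)(g-d+r)$. A statement about the very general point of a component means a statement about its geometric generic point.

\begin{theorem}\label{main}
Let $g\ge1$, $r\ge3$, $d\ge2r$ and $\rho\ge0$. There is a number $q_0$, depending only on $g,r,d$, with the following property. If $p\nmid r$, then $\mathcal G^r_d$ has a component dominating $\mathcal M_g$ at whose very general point $\mu_{q,j}$ has maximal rank for all $j$ and all $q\ge q_0$. For these $q$,
\begin{equation}\label{formula}
\HK(q)=\frac{d(r+1)}{2r}\,q^2+\frac{rd}{2}\,\varepsilon(1-\varepsilon)+\frac{r(g-1)^2}{2d}-\frac{r(g+1)}{2}-r\,h^1(L),
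\end{equation}
where $\varepsilon$ is the fractional part of $\frac qr+\frac{g-1}{d}$.
\end{theorem}

Since $q_0$ is independent of $p$, the theorem gives every value of the function once $p\ge q_0$. When $\rho>0$, only one component dominates $\mathcal M_g$, by \cite{G} and \cite{FuL}. When $\rho=0$, our assertion concerns the component constructed in section 4, and we do not use its uniqueness (for which see \cite{EH2} in characteristic zero). For the canonical series there is only one choice, and the formula is especially simple.

\begin{corollary}\label{canonical}
Let $C$ be a very general curve of genus $g\ge4$, and suppose $p\nmid g-1$. For $q\ge q_0(g)$, the canonical ring of $C$ has Hilbert--Kunz function
$$\HK(q)=g\,q^2-\|q\|^2-2g+2,$$
where $\|q\|$ is the distance from $q$ to the nearest multiple of $g-1$.
\end{corollary}

We leave Problem \ref{prob} open when $p\mid r$, when $d<2r$, and for the finitely many $q<q_0$.

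Let us describe the method. Write $F$ for the $q$-th power Frobenius. The kernel of $\mu_{q,j}$ is $H^0(F^*M\otimes L^j)$. Following \cite{FaL}, we specialize to a union of rational normal curves and at most one elliptic curve, with $M$ semistable on every component. If $L^j$ could be replaced by a general line bundle, we could send the gluing constants at the nodes to $0$ or $\infty$ and work on one component at a time. Here the gluing is dictated by the map to $\PP^r$, and moving it also moves $M$.

We therefore study how the relevant determinant varies with the reducible curve. The parameters enter $F^*M$ only through their $q$-th powers. Thus, to order less than $q$, a deformation moves $L^j$ and leaves $F^*M$ alone. This lets us split the determinant into pieces which cannot cancel. One piece involves the bundle on the central component only through a section of a line bundle of bounded degree, and we show directly that this piece is nonzero.

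Section 2 contains the lemma which rules out cancellation. In section 3 we construct the reducible curves and compute on them. Theorem \ref{main} and Corollary \ref{canonical} are deduced in section 4. Section 5 supplies the semistability statement on elliptic curves that the construction requires.

\section{Linear independence over $q$-th powers}

Let $C$ be a connected nodal curve of genus $g$ over an extension of $k$, and let $x=(x_0,\dots,x_r)$ be sections generating a line bundle $L$ of degree $d$. For a vector $y$, we write $y^{(q)}$ for the vector of $q$-th powers of its entries. Put
$$\cF=\cF_{q,j}=F^*M\otimes L^j=\Ker\bigl(x^{(q)}:(L^j)^{\oplus(r+1)}\to L^{j+q}\bigr),\qquad e=jr-q .$$
This is a bundle of rank $r$ with
\begin{equation}\label{chi}
\det\cF\cong L^e,\qquad \chi(\cF)=ed-r(g-1).
\end{equation}
Explicitly, the cross product of $r$ local sections of $\cF$ is a multiple of $x^{(q)}$, and the factor is their determinant in $L^e$.

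We call a bundle \emph{nonspecial} if its $H^0$ or its $H^1$ vanishes. This is an open condition in families. If $\cF_{q,j}$ is nonspecial, then $\mu_{q,j}$ has maximal rank. From now on $r\ge3$ and $p\nmid r$, so that
$$\gcd(e,r)=1 .$$

Let $Y$ be a product of smooth projective curves. By the \emph{degree} of a rational function on $Y$ we mean the sum of its degrees in the separate variables. It is subadditive for sums and products. A nonzero function which is regular at a point vanishes there to order at most its degree. To see this, split off from its divisor of zeros the fibre of the last projection through the point, restrict the rest to that fibre, and use induction.

The next lemma is a variant of the usual criterion for linear independence over $q$-th powers in terms of vanishing orders; compare \cite{GV}.

\begin{lemma}\label{indep}
For every $B$ there is a number $q_1=q_1(B,r)$ with the following property. Let $Y$ be a product of curves over an algebraically closed field $k'$ of characteristic $p\nmid r$. Let $\lambda_1,\dots,\lambda_m\in k'(Y)^*$ have degree at most $B$, with $0\le m\le B$. Put $K'=k'(Y)(\nu_1,\dots,\nu_m)$, where $\nu_i^r=\lambda_i$. Let $U\subset K'$ be spanned over $k'$ by at most $B$ elements $u\,\nu_1^{a_1}\cdots\nu_m^{a_m}$, with $0\le a_i<r$ and $u\in k'(Y)$ of degree at most $B$. Then the multiplication map
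$$U\otimes_{k'}(K')^q\longrightarrow K'$$
is injective for $q\ge q_1$.
\end{lemma}

\begin{proof}
Choose a point of $Y$ where all the $u$ are regular and all the $\lambda_i$ are units. Its complete local ring $k'[[t_1,\dots,t_N]]$ contains the $r$-th roots of the $\lambda_i$, so $K'$ embeds in its fraction field.

Let $0\ne h\in U$. All conjugates of $h$ over $k'(Y)$ are power series, so the order of $h$ is at most the order of its norm. Expand the norm and keep the Galois invariant terms. Their number is bounded in terms of $B$ and $r$. Each is a constant times a product of boundedly many functions $u$ and a monomial in the $\nu_i$, with bounded exponents, which lies in $k'(Y)$. Hence the norm has bounded degree, and the order of $h$ is less than some $q_1(B,r)$.

Taking the lowest monomial in the graded lexicographic order defines a valuation on $K'$ with values in $\mathbb Z^N$. Choose a basis of $U$ whose elements have distinct values. For $q\ge q_1$, these values have entries in $[0,q)$, so they are distinct modulo $q$. The nonzero elements of $(K')^q$ have values divisible by $q$. Therefore the basis is linearly independent over $(K')^q$.
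\end{proof}

\section{A reducible curve}

\subsection{The construction}
We attach rational curves $R_1,\dots,R_s$ to a central curve $X$. The curve $X$ is defined over $k$ and carries a line bundle $L$ of degree $\delta$. There are two possibilities:
\begin{itemize}
\item $X=\PP^1$ and $\delta=r$;
\item $X$ is an ordinary elliptic curve and $r+1\le\delta\le2r-1$.
\end{itemize}
Dividing by a fixed nonzero section of $L$, we regard sections of the powers of $L$ as rational functions on $X$.

Let $n_1,\dots,n_s$ be positive integers. We require $n_t\le r+2$, except that $n_1$ may be as large as $\delta+1$ when $X$ is elliptic. Let $\Gamma_1,\dots,\Gamma_s$ be disjoint ordered index sets of these sizes. For each index $i$ take a generic point $P_i$ of $X$ and an indeterminate $z_i$, all independent. Let $K$ be the field generated over $k$ by these and by the further indeterminates introduced below.

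Each $R_t$ is a projective line with coordinate $\zeta$. For $i\in\Gamma_t$ we glue the point $\zeta=z_i$ of $R_t$ to $P_i$. This gives a nodal curve $C_0$ over $K$. For $i\in\Gamma_t$ put
$$\pi_i=\prod_{l\in\Gamma_t,\ l\ne i}(z_i-z_l),$$
and recall that
\begin{equation}\label{lagrange}
\sum_{i\in\Gamma_t}\frac{h(z_i)}{\pi_i}=0\qquad\text{for every polynomial $h$ of degree at most $n_t-2$.}
\end{equation}

Let $\cP_r$ be the space of polynomials in $\zeta$ of degree at most $r$. To map $C_0$ to $\PP^r$, we need a base point free series $V\subset H^0(X,L)\otimes K$ with basis $x=(x_0,\dots,x_r)$. For each $t$ we also need a basis $\varphi=(\varphi_0,\dots,\varphi_r)$ of $\cP_r\otimes K$ and constants $\lambda_i\in K^*$ such that
\begin{equation}\label{glue}
x(P_i)=\lambda_i\,\varphi(z_i)\qquad(i\in\Gamma_t).
\end{equation}

We say that $R_t$ has \emph{type I} if $n_t\le r+1$. In this case we take the $\lambda_i$ to be new indeterminates. The vectors $x(P_i)$ are independent, so a suitable $\varphi$ exists.

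Suppose next that $n=n_t\ge r+2$, and let $\widehat V$ be a space of sections of $L$ of dimension $n-1$. Evaluation at the points $P_i$, $i\in\Gamma_t$, identifies it with a hyperplane $\sum c_iy_i=0$ of $K^n$. Here the $c_i$ are the signed maximal minors of the evaluation matrix, and they are all nonzero. Let $w=1$ if $n=r+2$. Otherwise let $w$ be a polynomial of degree $n-r-2$ whose coefficients are new indeterminates. Put
\begin{equation}\label{lambda}
\lambda_i=\frac{w(z_i)}{c_i\,\pi_i}.
\end{equation}
By (\ref{lagrange}), the map $h\mapsto(\lambda_ih(z_i))_i$ sends $\cP_r$ into the hyperplane. We obtain an embedding
\begin{equation}\label{embed}
\cP_r\otimes K\hookrightarrow\widehat V\otimes K .
\end{equation}

We say that $R_t$ has \emph{type II} if $n_t=r+2$. In this case we take $\widehat V=V$. Then (\ref{embed}) is an isomorphism, and it defines $\varphi$.

We say that $R_1$ has \emph{type III} if $n_1>r+2$. In this case we take $L$ and $\widehat V\subset H^0(X,L)$ from Proposition \ref{elliptic}, with $n=n_1$. We \emph{define} $V$ as the image of (\ref{embed}), with $x_a$ the image of $\zeta^a$. This is done before the other components are attached.

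If there is no component of type III, we take $V$ defined over $k$. It is the complete series when $X=\PP^1$. When $X$ is elliptic, it is given by Proposition \ref{elliptic} with $n=r+2$.

In all cases we obtain a nondegenerate map $f:C_0\to\PP^r$, and we write $L$ also for $f^*\cO(1)$. The degree and genus are
\begin{equation}\label{dg}
d=\delta+sr,\qquad g=g(X)+\sum_t(n_t-1).
\end{equation}
On each rational component we have $M\cong\cO(-1)^{\oplus r}$, hence $\cF\cong\cO(e)^{\oplus r}$. If $X$ is elliptic, then $M|_X$ is semistable, and Frobenius pullback preserves semistability on an elliptic curve \cite{MR}. So $\cF|_X$ is always semistable of slope $\delta e/r$.

\subsection{The computation}
In the rest of this section, ``bounded'' means bounded in terms of $g,r,d$ alone.

\begin{prop}\label{key}
There is a number $q_0(g,r,d)$ with the following property. If $q\ge q_0$, if $1\le e\le r-1$, and if $n_t\ge e+1$ for all $t$, then $\cF$ is nonspecial on $C_0$.
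\end{prop}

Put $v_t=n_t-e-1$ and $v=\sum v_t$. Call a set $S$ of indices \emph{admissible} if $|S\cap\Gamma_t|=v_t$ for all $t$. For any set $S$ of indices, let $\Delta_S$ be the product of the differences $z_l-z_i$ over all pairs $i<l$ in $S$ lying in the same $\Gamma_t$. Write $P_S$ for the ordered tuple $(P_i)_{i\in S}$.

Fix a point $o\in X(k)$. Let $\Theta$ be the $k$-vector space of sections of $\bigl(L^e(rv\cdot o)\bigr)^{\boxtimes v}$ on $X^v$ which vanish to order at least $r$ along every diagonal. Define a $k$-linear map
\begin{equation}\label{Phi}
\Phi:\Theta\longrightarrow K,\qquad
\Phi(\theta)=\sum_{S\ \mathrm{admissible}}\Delta_S^r\,\Bigl(\prod_{i\in S}\pi_i^{-r}\lambda_i^{-e}\Bigr)\,\theta(P_S).
\end{equation}
It depends on $q$ and $j$ only through $e$.

\begin{lemma}\label{inj}
The map $\Phi$ is injective.
\end{lemma}

We first show how this implies the proposition.

\begin{proof}[Proof of Proposition \ref{key}]
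\emph{Step 1: the gluing conditions.}
On $R_t$, choose vectors $\sigma_1(\zeta),\dots,\sigma_r(\zeta)$ of linear polynomials which give the isomorphism $\cO(-1)^{\oplus r}\cong M$. The sections of $\cF$ on $R_t$ are the sums $\sum_b f_b(\zeta)\,\sigma_b(\zeta)^{(q)}$ with $\deg f_b\le e$.

For a section $u$ of $\cF|_X(v\cdot o)$ and for $i\in\Gamma_t$, write
$$u(P_i)=\sum_{b=1}^r u_i^b\,\sigma_b(z_i)^{(q)}.$$
By (\ref{glue}), $u$ extends over $R_t$ if and only if $u_i^b=\lambda_i^jf_b(z_i)$ for some such polynomials $f_b$. By (\ref{lagrange}), this is equivalent to
\begin{equation}\label{cond}
\sum_{i\in\Gamma_t}\frac{z_i^l}{\pi_i\lambda_i^j}\,u_i^b=0\qquad(0\le l<v_t,\ \ 1\le b\le r).
\end{equation}
Let $\Psi$ be the map to $K^{rv}$ given by the left hand sides, for all $t$. Since $e>0$, the bundle $\cF$ has no $H^1$ on any component. Therefore $H^0(C_0,\cF)$ and $H^1(C_0,\cF)$ are the kernel and cokernel of $\Psi$ on $H^0(X,\cF)$. We must show that this map has maximal rank, and we may assume $v>0$.

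\emph{Step 2: a maximal minor.}
The sections $x_a^q$ lie in $H^0(X,L^q)\otimes K^q$. Hence $\cF|_X$ descends to a bundle $\mathcal E$ on $X_{K^q}$.

For a generic divisor $D$ of degree $v$, the bundle $\mathcal E(-D)$ is nonspecial. This is clear on $\PP^1$. On an elliptic curve it holds for every semistable bundle of nonzero degree, and for a general twist of a semistable bundle of degree zero. So the evaluation map $H^0(\mathcal E)\to\mathcal E|_D$ has maximal rank. Also, $H^0(\mathcal E(v\cdot o))\to\mathcal E|_D$ is surjective.

We can therefore choose a $K^q$-subspace $W\subset H^0(\mathcal E(v\cdot o))$ of dimension $rv$, either containing $H^0(\mathcal E)$ or contained in it, on which evaluation at a generic $D$ is bijective. The determinant of evaluation at $v$ points is then a nonzero element
$$\theta\in\Theta\otimes_kK^q .$$
It vanishes to order at least $r$ on the diagonals because two blocks of $r$ rows agree there. It suffices to prove that $\det(\Psi|_W)\ne0$.

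\emph{Step 3: expanding the determinant.}
Apply the Cauchy--Binet formula to (\ref{cond}), separately for each $t$ and $b$. Up to an overall sign, we get
\begin{equation}\label{CB}
\det(\Psi|_W)=\sum_{S_1,\dots,S_r}D(S_1,\dots,S_r)\,\prod_{b=1}^r\Delta_{S_b}\prod_i(\pi_i\lambda_i^j)^{-m_i}.
\end{equation}
Here the $S_b$ run over the admissible sets, and $m_i$ is the number of $b$ with $i\in S_b$. The factor $D(S_1,\dots,S_r)$ is the determinant of the functionals $u\mapsto u^b_i$, $i\in S_b$, on a fixed $K^q$-basis of $W$.

Consider the terms with $S_1=\dots=S_r=S$. On $R_t$, the cross product of $\sigma_1,\dots,\sigma_r$ is $\gamma_t\varphi$ for some $\gamma_t\in K^*$. So the frame $\sigma_b(z_i)^{(q)}$ has cross product $(\gamma_t/\lambda_i)^q\,x(P_i)^{(q)}$. It follows that
$$D(S,\dots,S)=\pm\prod_t\gamma_t^{-qv_t}\prod_{i\in S}\lambda_i^q\cdot\theta(P_S),$$
with a sign independent of $S$. Since $q-jr=-e$, the sum of these terms in (\ref{CB}) is a nonzero multiple of $\Phi(\theta)$, where $\Phi$ is extended $K^q$-linearly.

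The field $K$ is the function field of a product of copies of $X$ and $\PP^1$. The $\lambda_i$ arise from the indeterminates and from values of sections of $L$ at the $P_i$ by a bounded number of arithmetic operations. So they have bounded degree, and $\Phi(\Theta)$ is spanned by boundedly many functions of bounded degree. Lemma \ref{inj} and Lemma \ref{indep}, with $m=0$, now give
\begin{equation}\label{nonzero}
\Phi(\theta)\ne0
\end{equation}
as soon as $q$ exceeds a bounded number.

\emph{Step 4: the other terms cannot cancel these.}
Let $k'$ be an algebraic closure of the field generated over $k$ by the points $P_i$. Then $K_1=k'K$ is the rational function field over $k'$ in the remaining indeterminates. The values $u(P_i)$, for $u\in W$, have entries in $k'K^q=K_1^q$. So do the vectors $\sigma_b(z_i)^{(q)}$. Hence every $D(S_1,\dots,S_r)$ lies in $K_1^q$.

Let $K'$ be obtained from $K_1$ by adjoining roots $\nu_i$ with $\nu_i^r=\lambda_i$. Then $\lambda_i^j=\nu_i^q\nu_i^e$. Thus (\ref{CB}) is a linear combination, with coefficients in $(K')^q$, of the elements
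\begin{equation}\label{elements}
\prod_b\Delta_{S_b}\prod_i(\pi_i\nu_i^e)^{-m_i}.
\end{equation}

We claim that (\ref{elements}) lies in $K_1$ only if $S_1=\dots=S_r$. Suppose it does. Then $\prod\lambda_i^{m_i}$ is an $r$-th power in $K_1$, because $\gcd(e,r)=1$.
\begin{itemize}
\item On a component of type I, each $\lambda_i$ is an indeterminate which occurs in no other $\lambda_l$. So $r\mid m_i$.
\item On a component of type II, the valuation along $z_i=z_l$ gives $r\mid m_i+m_l$ for all $i\ne l$ in $\Gamma_t$. So either $r$ divides all these $m_i$, or they all equal $r/2$. Their sum is $rv_t=r(r+1-e)$, so the second case would give $r=2e$. This is impossible, since $r\ge3$ and $\gcd(e,r)=1$.
\item If there is a component of type III, discard the factors already shown to be $r$-th powers. The polynomials $w(z_i)$, $i\in\Gamma_1$, are irreducible and pairwise non-proportional, because $\deg w\ge1$. The corresponding valuations give $r\mid m_i$.
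\end{itemize}
Thus every $m_i$ is $0$ or $r$, which proves the claim.

Let $U_0$ be the $k'$-span of the elements (\ref{elements}) with $S_1=\dots=S_r$, and let $U_1$ be the span of the others. The Galois group of $K'/K_1$ fixes $U_0$. By the claim, it acts on each generator of $U_1$ through a nontrivial character. So $U_0\cap U_1=0$.

Now apply Lemma \ref{indep} to $U_0\oplus U_1$. Once $q$ exceeds a bounded number, the sum (\ref{CB}) can vanish only if its part with $S_1=\dots=S_r$ vanishes. That is excluded by (\ref{nonzero}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{inj}]
The sum (\ref{Phi}) is an iterated sum, with one summation for each component. The parameters of a component of type I or II occur only in its own summation. We may therefore treat the components one at a time, giving general values in $k$ to all other parameters and to the other arguments of $\theta$. The component of type III, if there is one, is treated last. So assume $s=1$, write $\Gamma_1=\{1,\dots,n\}$, and suppose $\Phi(\theta)=0$.

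For type I, the monomials $\prod_{i\in S}\lambda_i^{-e}$ are linearly independent, so $\theta=0$.

For types II and III, put $a=r-e\ge1$ and
$$y_S=\theta(P_S)\prod_{i\in S}c_i^e .$$
These do not involve the $z_i$ or $w$. Let $I$ denote the complement of $S$, so that $|I|=e+1$. We have $\prod_{i\in S}\pi_i=\pm\Delta_{\Gamma_1}\Delta_S/\Delta_I$. Substituting (\ref{lambda}) into (\ref{Phi}) and clearing denominators gives the polynomial identity
\begin{equation}\label{poly}
\sum_S\pm\,\Delta_I^a\,\Delta_S^e\,\prod_{i\in I}w(z_i)^e\;y_S=0 .
\end{equation}

\emph{Reduction to four terms.}
Specialize $w$ to $\prod_{i>r+2}(\zeta-z_i)$. Only the sets $S$ containing $\{r+3,\dots,n\}$ survive. After removing a common factor we are left with
$$\sum\pm\,\Delta_I^a\,\Delta_{S'}^e\;y_S=0,$$
where $I\sqcup S'=\{1,\dots,r+2\}$ and $(|I|,|S'|)=(e+1,a+1)$.

Next set $z_{r+1}=z_{r+2}$. Only the terms in which $I$ contains exactly one of these two indices survive, and each has degree $2ae$ in the common variable. Take the leading coefficient. This is an identity of the same shape on $\{1,\dots,r\}$, with sizes $(e,a)$, whose coefficients are signed sums of two of the $y_S$.

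More generally, suppose we have such an identity with sizes $(m,m')\ne(1,1)$, where $1\le m\le e$ and $1\le m'\le a$. A term has degree $a(m-1)$ in the last variable if the last index lies in $I$, and degree $e(m'-1)$ otherwise. These numbers differ, because $\gcd(a,e)=1$ and $m-1<e$. The coefficient of the higher power is therefore an identity with sizes $(m-1,m')$ or $(m,m'-1)$, and both sizes remain positive.

We continue until we reach sizes $(1,1)$. The result is a relation
\begin{equation}\label{four}
\sum_{i\in\{1,2\}}\ \sum_{l\in\{r+1,r+2\}}\pm\,(c_ic_l)^e\,\theta'(P_i,P_l)=0 .
\end{equation}
Here the other $n-4$ indices have been divided into a set $S_0$ of size $v-2$ and a set $I_0$ of size $e-1$. The section $\theta'$ is obtained from $\theta$ by fixing $v-2$ arguments at the points $P_i$, $i\in S_0$. It suffices to show that $\theta'=0$.

\emph{The four-term relation forces $\theta'=0$.}
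Let $\mathbf y$ be a basis of the three-dimensional space of sections in $\widehat V$ which vanish at the points indexed by $S_0\cup I_0$. The coefficients $c_1,c_2,c_{r+1},c_{r+2}$ give the linear relation among the corresponding four vectors $\mathbf y(P_i)$. Up to a common factor, they are the signed $3\times3$ minors of these vectors.

Write $P=P_{r+1}$, and let $P_2$ tend to $P$, with local parameter $\tau$. Put
$$\ell(Q)=\det\bigl(\mathbf y(P),\mathbf y'(P),\mathbf y(Q)\bigr).$$
This is a section of $L$ which vanishes at the points indexed by $I_0$. It is nonzero. Indeed, $\widehat V$ maps $X$ birationally onto its image, since $\delta<2r$ and $\dim\widehat V\ge r+1$. So $2P$ imposes two conditions on $\widehat V$, and $n-4$ further general points impose independent ones.

Up to sign, the minors $c_1$ and $c_{r+2}$ are $\tau\ell(P_{r+2})+O(\tau^2)$ and $\tau\ell(P_1)+O(\tau^2)$. The minors $c_2$ and $c_{r+1}$ tend, up to sign, to the same nonzero limit. In (\ref{four}), the term $(i,l)=(1,r+2)$ has order at least $2e$ in $\tau$. The term $(2,r+1)$ has order at least $r$, because $\theta'$ vanishes to that order on the diagonal. Both orders exceed $e$. The coefficient of $\tau^e$ therefore gives
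$$\ell(P_{r+2})^e\,\theta'(P_1,P)=\pm\,\ell(P_1)^e\,\theta'(P,P_{r+2}).$$
Letting $P_1$ vary, we see that $\theta'(\,\cdot\,,P)$ is a constant multiple of $\ell^e$.

If $e\ge2$, it follows that $\theta'(P_i,P)=0$ for some $i\in I_0$. The points $P_i$ and $P$ are general and $\theta'$ does not depend on them, so $\theta'=0$.

If $e=1$, then $v=n-2\ge3$. The section $\theta'(\,\cdot\,,P)$ vanishes to order at least $r$ at $P$ and at each of the $v-2$ points indexed by $S_0$. This makes at least $2r$ zeros, whereas $\ell$ has only $\delta<2r$. So again $\theta'=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Choice of the curve}
We need $\delta$ and $n_1,\dots,n_s$ satisfying (\ref{dg}). The hypothesis $\rho\ge0$ says that $rg\le(r+1)(d-r)$. There are three cases.

\begin{enumerate}
\item[(1)] $r\mid d$. Take $X=\PP^1$ and $s=d/r-1\ge1$. Then $g\le(r+1)s$. So we can choose the $n_t$ between $1$ and $r+2$, with any two differing by at most one.
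\item[(2)] $d=\delta+sr$ with $r<\delta<2r$, and $g-1\le(r+1)s$. Here $s\ge1$, since $d\ge2r$. Take $X$ elliptic and choose the $n_t$ as in (1).
\item[(3)] $d=\delta+sr$ with $r<\delta<2r$, and $g-1>(r+1)s$. Take $X$ elliptic, $n_t=r+2$ for $t\ge2$, and $n_1=g-(r+1)(s-1)$. Then $r+2<n_1\le\delta+\delta/r$, so $n_1\le\delta+1$.
\end{enumerate}

\begin{prop}\label{all}
On the resulting curve $C_0$, the bundle $\cF_{q,j}$ is nonspecial for all $j$ and all $q\ge q_0$. Moreover, $H^1(C_0,f^*T_{\PP^r})=0$.
\end{prop}

\begin{proof}
Since $\gcd(e,r)=1$, we have $e\ne0$ and $e\ne r$. If $e<0$, then $\cF$ has no sections on any component.

Let $e>0$. If $n_t\le e+1$, then $\cF|_{R_t}$, twisted down by the $n_t$ nodes, has no $H^1$. So removing $R_t$ from the curve does not change $H^1(\cF)$. If this applies to every $t$, we get $H^1(C_0,\cF)=H^1(X,\cF)=0$.

Suppose then that some $n_t\ge e+2$. In cases (1) and (2), it follows that $e\le r-1$ and that all $n_t\ge e+1$. So Proposition \ref{key} applies. It also applies in case (3) when $e\le r-1$.

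There remains case (3) with $e\ge r+1$. Remove $R_2,\dots,R_s$ as above. On $X\cup R_1$ we have the exact sequence
$$0\to\cF|_X\Bigl(-\sum_{i\in\Gamma_1}P_i\Bigr)\to\cF|_{X\cup R_1}\to\cF|_{R_1}\to0 .$$
The first term is semistable of slope at least $\delta(r+1)/r-(\delta+1)>0$. Neither outer term has $H^1$, so $H^1(C_0,\cF)=0$.

Finally, $f^*T_{\PP^r}=M^\vee\otimes L$ is semistable on each component, with the slopes that $\cF$ has when $e=r+1$. The arguments just given for that value of $e$ show that its $H^1$ vanishes.
\end{proof}

\subsection{Smoothing}
Since $H^1(f^*T_{\PP^r})=0$, the stack of maps to $\PP^r$ is smooth at $f$ over the stack of nodal curves. So $f$ lies on a unique component of the stack of maps. The generic point of this component is a nondegenerate map from a smooth curve with general moduli. It defines a component of $\mathcal G^r_d$ dominating $\mathcal M_g$.

The curve $C_0$ does not depend on $q$ or $j$. By semicontinuity, at the generic point $(C,L,V)$ of our component, all the bundles $\cF_{q,j}$ with $q\ge q_0$ are nonspecial. This proves the first assertion of Theorem \ref{main}.

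The vanishing $H^1(C,M^\vee\otimes L)=0$ also persists. By Serre duality, it says that $V\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C)$ is injective. A nonzero section $\omega$ of $K_C\otimes L^{-2}$ would give the kernel element $x_0\otimes x_1\omega-x_1\otimes x_0\omega$. Hence $H^1(L^m)=0$ for $m\ge2$.

\subsection{The formula}
We may assume $q_0>r$. Put
$$j_0=\Bigl\lceil\frac qr+\frac{g-1}d\Bigr\rceil\ge2 .$$
By (\ref{chi}), we have $\chi(\cF_{q,j})\ge0$ exactly when $j\ge j_0$. So $\mu_{q,j}$ is injective for $j<j_0$ and surjective for $j\ge j_0$. Therefore
$$\HK(q)=\sum_{m=0}^{q+j_0-1}h^0(L^m)-(r+1)\sum_{m=0}^{j_0-1}h^0(L^m).$$
Put $\beta=\frac12+\frac{g-1}d$. For $N\ge2$, Riemann--Roch gives
$$\sum_{m=0}^{N-1}h^0(L^m)=\frac d2\bigl((N-\beta)^2-\beta^2\bigr)+g+h^1(L).$$
Write $j_0-\beta=\frac qr+u$, so that $u^2=\frac14-\varepsilon(1-\varepsilon)$. Substituting, we find
$$\HK(q)=\frac{d(r+1)}{2r}\,q^2+\frac{rd}2\,(\beta^2-u^2)-r\bigl(g+h^1(L)\bigr).$$
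This is (\ref{formula}), and Theorem \ref{main} is proved.

For Corollary \ref{canonical}, take $r=g-1$ and $d=2r$. Then $L=K_C$, and $V=H^0(K_C)$ generates the irrelevant ideal of $R$ by Max Noether's theorem. We have $\beta=1$, $h^1(L)=1$ and $r|u|=\|q\|$. The last display becomes $gq^2-\|q\|^2-2g+2$.

\section{Some facts about kernel bundles on elliptic curves}

It remains to produce the series used in section 3. Elliptic curves which meet a rational normal curve in many points and have semistable kernel bundle are also the basis of the argument in \cite{FaL}. We give a proof in the form needed here. The device of using translations to force divisibility of a degree is borrowed from Larson and Vogt \cite{LV}.

Throughout, $X$ is an ordinary elliptic curve. Let $\Gamma=P_1+\dots+P_n$ be a reduced divisor on $X$, and let $z$ be a function on $\Gamma$ with distinct values $z_i$. Define
$$N=\Ker\bigl(\cP_r\otimes\cO_X\to\cO_\Gamma\bigr),\qquad h\longmapsto(h(z_i))_i .$$
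This bundle has rank $r+1$ and degree $-n$.

\begin{lemma}\label{N}
Let $n>r$ and fix $A\in\Pic^n(X)$. For the geometric generic pair $(\Gamma,z)$ with $\Gamma\in|A|$, the bundle $N$ is a direct sum of pairwise non-isomorphic stable bundles of the same slope.
\end{lemma}

\begin{proof}
Since $n>r$, we have $H^0(N)=0$. A subsheaf of a trivial bundle has degree at most zero, and it is trivial if its degree is zero. So every nonzero subsheaf of $N$ has negative degree.

Let $N_1,\dots,N_l$ represent the isomorphism classes of stable subsheaves of $N$ of maximal slope. Their sum $N'\subset N$ is direct, and $-n\le\deg N'<0$. The lower bound is attained only if $N'=N$. So it suffices to show that $n$ divides $\deg N'$.

The pairs $(\Gamma,z)$ form an open subset of a vector bundle over $|A|$, so their function field $E$ is purely transcendental over $k$. The class of $\det N'$ is canonically attached to $N$. It is therefore fixed by $\mathrm{Aut}(\overline E/E)$, and defined over some $E^{1/p^m}$. This field is again purely transcendental. A rational map from a rational variety to an elliptic curve is constant, so the class of $\det N'$ is defined over $k$.

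Translation by an $n$-torsion point of $X$ preserves $A$, and hence preserves the family of bundles $N$. It therefore fixes the class of $\det N'$. Since $X$ is ordinary, it has a point of exact order $n$. It follows that $n\mid\deg N'$.
\end{proof}

\begin{prop}\label{elliptic}
Let $r+1\le\delta\le2r-1$ and $r+2\le n\le\delta+1$. There are a line bundle $L$ of degree $\delta$ on $X$ and a subspace $\widehat V\subset H^0(L)$ of dimension $n-1$ with the following property. For generic $P_1,\dots,P_n$, $z_1,\dots,z_n$ and $w$, the image $V$ of (\ref{embed}) is base point free and its kernel bundle is semistable.
\end{prop}

\begin{proof}
The conditions are open, so one example with all $c_i$ and $w(z_i)$ nonzero is enough. We may look for it over any algebraically closed extension of $k$.

Assume first that $n=\delta+1$. Take $N$ as in Lemma \ref{N}. It is semistable, it has no nonzero nilpotent endomorphism, and its slope lies strictly between $-2$ and $-1$. So for a line bundle $\xi$ of degree $-1$ we have $\Ext^1(N,\xi)=0$ and $\Hom(N,\xi)\ne0$, and every nonzero map $N\to\xi$ is surjective. The resulting exact sequences
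\begin{equation}\label{ext}
0\to M\to N\to\xi\to0
\end{equation}
form an irreducible open subset $\mathcal Q$ of a Quot scheme of $N$. It is smooth with tangent space $\Hom(M,\xi)$, because $\Ext^1(M,\xi)$ is a quotient of $\Ext^1(N,\xi)$.

We claim that $M$ is semistable at a general point of $\mathcal Q$. Suppose not. Then the maximal destabilizing subbundle $M'\subset M$ moves in a family over an open subset of $\mathcal Q$. Let $\epsilon\in\Ext^1(\xi,M)$ be the class of (\ref{ext}). For $\psi\in\Hom(M,\xi)$, the corresponding first order deformation of $M$ has class $\epsilon\circ\psi\in\Ext^1(M,M)$. Since $M'$ deforms with $M$, this class maps to zero in $\Ext^1(M',M/M')$.

By Riemann--Roch there is a nonzero map $M/M'\to M'$. View it as an endomorphism $\alpha$ of $M$ with $\alpha^2=0$. Then $\alpha\circ\epsilon\circ\psi$ has trace zero for every $\psi$, so $\alpha\circ\epsilon=0$ by Serre duality. Hence $\alpha$ extends to a map $N\to M$. This is a nonzero endomorphism of $N$ whose cube is zero, a contradiction. The claim follows.

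Put $L=\xi(\Gamma)$, which has degree $\delta$, and $\widehat V=H^0(L)$. For general $\xi$, evaluation on $\Gamma$ identifies $\widehat V$ with a hyperplane $\sum c_iy_i=0$ having all $c_i\ne0$.

Giving a map $N\to\xi$ is the same as giving a map $\cP_r\to H^0(L)$ which sends each $h$ to a section with values $\lambda_ih(z_i)$ on $\Gamma$, for some constants $\lambda_i$. The possible constants are those with $\sum c_i\lambda_ih(z_i)=0$ for all $h\in\cP_r$. By (\ref{lagrange}), they are exactly the constants (\ref{lambda}) with $\deg w\le n-r-2$.

For a general map, all $\lambda_i$ are therefore nonzero. Then $\cP_r\to H^0(L)$ is injective, and its image $V$ has no base point on $\Gamma$. It has none elsewhere, since $N\to\xi$ is surjective. The kernel of $\cP_r\otimes\cO_X\to L$ is contained in $N$, so it equals $M$. This settles the case $n=\delta+1$.

For $n\le\delta$, keep the same $L$ and $V$, and use only the first $n$ points of $\Gamma$. Evaluation at these points maps $H^0(L)$ onto the space of all $n$-tuples. It maps $V$ isomorphically onto the space of vectors $(\lambda_ih(z_i))_{i\le n}$ with $h\in\cP_r$. By (\ref{lagrange}), this space lies in the hyperplane $\sum y_i/(\lambda_i\pi_i)=0$, where $\pi_i$ is now formed from $z_1,\dots,z_n$. Lift the hyperplane isomorphically to a subspace $\widehat V$ with $V\subset\widehat V\subset H^0(L)$. Then $V$ is the image of (\ref{embed}) for this $\widehat V$, with $w$ a nonzero constant. This is the required example.
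\end{proof}

\end{document}
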